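\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{remark}[theo]{Remark}
\begin{document}
\title{Equidistributed infinite permutations\\ of almost minimal complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{infinite permutation} is a linear order on the non-negative integers, and its complexity $p(n)$ counts the patterns formed by $n$ consecutive elements. Avgustinovich, Frid and Puzynina proved that a permutation given by an equidistributed sequence satisfies $p(n)\geq n$, with equality for all $n$ exactly when it is Sturmian. We describe all equidistributed permutations for which $p(n)-n$ does not tend to infinity. They form two classes. In the first, $p(n)=n+c$ for large $n$, and the permutation is given by a piecewise monotone function on a tower over an irrational rotation. The pieces can be taken linear with derivative $\pm1$ unless the angle is a quadratic irrational, and every quadratic irrational is a true exception. The second class comes from odometers and has $\limsup p(n)/n\geq 2$. We also characterise the equality $p(n)=n$ at a single length, and show that $p(n)-n$ can tend to infinity arbitrarily slowly. The classification holds for all permutations having no infinite monotone subpermutation with bounded gaps.
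\end{abstract}

\section{Introduction}

A sequence of distinct real numbers puts a linear order on its indices, and such an order is called an infinite permutation. Its complexity $p(n)$ is the number of ways in which $n$ consecutive elements are ordered. These notions are due to Fon-Der-Flaass and Frid \cite{ff}, who showed that the complexity is bounded only in the ultimately periodic case, but can tend to infinity as slowly as one wishes.

For infinite words, the lowest complexities are well understood. The complexity of an aperiodic word is strictly increasing \cite{mh}, so either $p(n)-n\to\infty$, or $p(n)=n+c$ for all large $n$. The value $c=1$ gives the Sturmian words. In general, by results of Coven, Paul and Cassaigne \cite{coven,paul,cas}, one gets morphic images of Sturmian words preceded by a finite prefix.

For permutations, the first step of this theory was made by Avgustinovich, Frid and Puzynina \cite{afp}. They proved that an equidistributed permutation satisfies $p(n)\geq n$, and that $p(n)\equiv n$ characterises the Sturmian permutations of Makarov \cite{mak}. Permutations of complexity $n+c$ were obtained from images of Sturmian words by Widmer \cite{wid} and by Borchert and Rampersad \cite{br}; we know of no earlier converse result. For a different function, the maximal pattern complexity, the minimal case was settled in \cite{afks}.

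In this paper we replace the condition $p(n)\equiv n$ of \cite{afp} by
\[\liminf_{n\to\infty}\,(p(n)-n)<\infty\]
and describe all equidistributed permutations satisfying it (Theorem \ref{t:main}). They are either \emph{quasi-Sturmian}, that is, built on a tower over a rotation, or \emph{quasi-odometric}. The second class has no counterpart among words. It contains the permutation of the van der Corput sequence, for which $p(n)=n$ infinitely often. We also determine when $p(n)=n$ holds for one given $n$, and when it holds for infinitely many $n$ (Theorem \ref{t:min}).

The quasi-Sturmian class depends on the arithmetic of the angle of rotation. If the angle is not a quadratic irrational, these permutations are given, up to a prefix, by an explicit formula with finitely many parameters (Theorem \ref{t:rigid}). For every quadratic angle there are others (Example \ref{ex:quad}). In that case our description is a necessary and sufficient condition, not a finite parametrisation. There is no gap above the range we consider, since $p(n)-n$ may tend to infinity arbitrarily slowly (Theorem \ref{t:slow}).

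Instead of equidistribution we use only one of its consequences, found in \cite{afp}: the absence of infinite monotone subpermutations with bounded gaps. All permutations of the two classes have this property, so it cannot be weakened.

Sections \ref{s:def} and \ref{s:prop} contain the definitions and general properties. Quasi-Sturmian permutations are introduced and studied in Section \ref{s:qs}. The equality $p(n)=n$ is treated in Section \ref{s:min}, the main theorem is proved in Section \ref{s:main}, and the examples of slow growth are given in Section \ref{s:slow}.

\section{Basic definitions}\label{s:def}

Our notation follows \cite{afp}. An \emph{infinite permutation} $\alpha=(\alpha[n])_{n\geq 0}$ is a sequence of distinct abstract elements with a linear order. A \emph{representative} of $\alpha$ is a real sequence ordered in the same way. A \emph{shift} of $\alpha$ is obtained by deleting finitely many initial elements.

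The \emph{factor} $\alpha[i..j]$ is the finite permutation formed by $\alpha[i],\ldots,\alpha[j]$. The \emph{complexity} $p_\alpha(n)$, or simply $p(n)$, is the number of factors of length $n$. It is non-decreasing, and deleting $m$ initial elements lowers it by at most $m$. We use the same notation for words, and call a word \emph{aperiodic} if it is not ultimately periodic. The complexity of an aperiodic word is strictly increasing, and that of a purely periodic word with least period $q$ is strictly increasing until it reaches $q$ \cite{mh}.

For $k\geq 1$, let $w_k$ be the infinite word whose letters are the factors $w_k[i]=\alpha[i..i+k-1]$. The word $w_2$, with $0$ written for an ascent and $1$ for a descent, is the \emph{underlying word} of $\alpha$. Clearly,
\begin{equation}\label{e:wk}
p_{w_k}(m)\leq p_\alpha(m+k-1),
\end{equation}
and equality means that $w_k[i..i+m-1]$ determines $\alpha[i..i+m+k-2]$.

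By the \emph{frequency} of a set of indices we mean its natural density. A sequence $a$ in $[0,1]$ is \emph{equidistributed} if it visits every interval with frequency equal to its length. A permutation is \emph{equidistributed} if it has such a representative, called \emph{canonical}. In this case $a[i]$ is the frequency of the indices $j$ with $\alpha[j]<\alpha[i]$.

\begin{definition}
An infinite subpermutation $(\alpha[n_i])_{i\geq1}$ is \emph{$N$-monotone} if it is increasing or decreasing and $0<n_{i+1}-n_i\leq N$ for all $i$. We call $\alpha$ \emph{oscillating} if it has no $N$-monotone subpermutation for any $N$.
\end{definition}

This property passes to shifts, and to subpermutations whose indices have bounded gaps. We now define the first of our two classes.

\begin{definition}
Let $q>C\geq 0$ be integers. A permutation $\alpha$ is \emph{$(q,C)$-cyclic} if there is a linear order $\prec$ on $\mathbb Z/q\mathbb Z$ such that
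\[\alpha[i]<\alpha[j]\iff (i\bmod q)\prec (j\bmod q)\]
whenever $i,j\geq C$ and $0<|i-j|<q-C$. For $C=0$ we say \emph{$q$-cyclic}. A permutation is \emph{odometric} if it is $q$-cyclic for infinitely many $q$. It is \emph{quasi-odometric} if, for some $C$, it is $(q,C)$-cyclic for infinitely many $q$.
\end{definition}

In a $(q,C)$-cyclic permutation the word $w_{q-C}$ is $q$-periodic from position $C$ on, so
\begin{equation}\label{e:cyc}
p(q-C)\leq q+C.
\end{equation}
There is no $N$-monotone subpermutation with $N<q-C$, since $\mathbb Z/q\mathbb Z$ is finite. Thus quasi-odometric permutations are oscillating.

\begin{remark}\label{r:div}
If $\alpha$ is $q$-cyclic and $q'$-cyclic with $q<q'$, then $q$ divides $q'$. Indeed, $w_q$ has period $q'$, and the position of the maximum in $w_q[i]$ determines $i\bmod q$. So an odometric permutation is given by a chain $q_1\mid q_2\mid\cdots$ and linear orders on the sets $\mathbb Z/q_k\mathbb Z$, where the $(k+1)$st order agrees with the $k$th on pairs of integers at distance less than $q_k$.
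\end{remark}

\begin{example}\label{ex:vdc}
The van der Corput sequence is defined by $a[n]=\sum_i e_i2^{-i-1}$, where $n=\sum_i e_i2^i$ in binary. It is equidistributed \cite{kn}. Two terms are compared by the lowest digit in which their indices differ, so the permutation is $2^k$-cyclic for all $k$. By \eqref{e:cyc} we have $p(2^k)\leq 2^k$, and hence $p(n)<2n$ for all $n$.
\end{example}

\section{Properties of oscillating permutations}\label{s:prop}

The first proposition is taken from \cite{afp}; we need it with repeated terms allowed.

\begin{prop}\label{p:osc}
Let $a$ be an equidistributed sequence such that $\alpha[i]<\alpha[j]$ implies $a[i]\leq a[j]$. Then $\alpha$ is oscillating. In particular, equidistributed permutations are oscillating.
\end{prop}
\begin{proof}
Along an $N$-monotone subpermutation the sequence $a$ would converge. Arbitrarily short intervals would then be visited with frequency at least $1/N$.
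\end{proof}

In the rest of this section $\alpha$ is oscillating. Our basic tool is the following observation.

\begin{lemma}\label{l:rank}
Let $1\leq r\leq n$, and let $M_i$ be the $r$th smallest of the elements $\alpha[i],\ldots,\alpha[i+n-1]$. Then each of the inequalities $M_{i+1}>M_i$ and $M_{i+1}<M_i$ holds for infinitely many $i$.
\end{lemma}
\begin{proof}
Otherwise $(M_i)$ is weakly monotone from some index $i$ on. The elements $M_i,M_{i+n},M_{i+2n},\ldots$ lie in consecutive disjoint windows, so they form a $2n$-monotone subpermutation.
\end{proof}

It gives a short proof of the lower bound from \cite{afp}.

\begin{prop}\label{p:max}
For each $n$ and each of the $n$ positions, factors of length $n$ with the maximum at this position occur infinitely often. The same is true of the minimum. Hence $p(n)\geq n$. If $p(n)=n$, then a factor of length $n$ is determined by the position of its maximum, and also by that of its minimum.
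\end{prop}
\begin{proof}
Take $r=n$ in Lemma \ref{l:rank}. There are arbitrarily large $i\leq i'$ with $M_{i-1}<M_i=\cdots=M_{i'}>M_{i'+1}$. The element $M_i$ must be the last one of the window starting at $i$ and the first one of the window starting at $i'$. So it is the maximum of all $n$ windows containing it. For the minimum, argue symmetrically with $r=1$.
\end{proof}

Next we see what happens when a word $w_k$ is ultimately periodic. Part (b) extends an argument applied to $w_2$ in \cite{afp}.

\begin{prop}\label{p:per}
{\rm (a)} If $p(n-1)=p(n)$, then $w_n=uvvv\cdots$, where the letters of $uv$ are distinct and $|u|+|v|=p(n)$.

{\rm (b)} If $w_k$ is ultimately periodic with least period $q$, then $q\geq k$ and $p(q+1)\geq 2q$.

{\rm (c)} If $w_{q-C}$ is $q$-periodic from position $C$ on, then $\alpha$ is $(q,C)$-cyclic.
\end{prop}
\begin{proof}
(a) Every factor of length $n-1$ has a unique extension to the right, so $w_n[i]$ determines $w_n[i+1]$.

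(b) By Proposition \ref{p:max}, the periodic part of $w_k$ contains at least $k$ letters. Hence $q\geq k$, and this part has $q$ factors of length $q-k+1$. So for large $i$ the factor $\alpha[i..i+q-1]$ determines $i\bmod q$. Since $\alpha$ is oscillating, in every residue class both $\alpha[i]<\alpha[i+q]$ and $\alpha[i]>\alpha[i+q]$ hold for arbitrarily large $i$. This gives $2q$ factors of length $q+1$.

(c) Draw an arc from $i\bmod q$ to $j\bmod q$ whenever $i,j\geq C$, $0<|i-j|<q-C$ and $\alpha[i]<\alpha[j]$. Such an inequality is preserved by translations by multiples of $q$ which keep both indices at least $C$. A directed cycle would therefore give an integer $m$ with $\alpha[i]<\alpha[i+mq]$ for all large $i$ in some residue class. Then $m\neq0$, and we get an $|m|q$-monotone subpermutation. So the graph is acyclic, and any linear order extending it can serve as $\prec$.
\end{proof}

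\section{Sturmian and quasi-Sturmian permutations}\label{s:qs}

Let $\sigma\in(0,1)$ be irrational, let $\rho$ be real, and put $y_j=\{\rho+j\sigma\}$ for $j\geq0$. The word $s=s_{\sigma,\rho}$ of \emph{slope} $\sigma$ has $s[j]=0$ if $y_j<1-\sigma$, and $s[j]=1$ otherwise. We use the following known facts; for the first three, see \cite[Chapter 2]{lo} and \cite{kn}.

\begin{enumerate}
\item[(S1)] Up to renaming the letters, the words $s_{\sigma,\rho}$ are exactly the \emph{Sturmian} words, that is, the words of complexity $n+1$.
\item[(S2)] The points $\{-i\sigma\}$, $0\leq i\leq d$, cut $[0,1)$ into $d+1$ half-open arcs. We have $s[j..j+d-1]=s[j'..j'+d-1]$ if and only if $y_j$ and $y_{j'}$ lie in the same arc.
\item[(S3)] The sequence $(y_j)$ is equidistributed, and $y_{j+d}-y_j$ equals $d\sigma$ minus the number of ones in $s[j..j+d-1]$.
\item[(S4)] (Cassaigne \cite[Proposition 8]{cas}.) An infinite word has complexity $n+c$, for some $c$ and all large $n$, if and only if it equals $v\varphi(s)$, where $v$ is a finite word, $s$ is a Sturmian word on $\{0,1\}$, and $\varphi$ is a morphism with $\varphi(01)\neq\varphi(10)$.
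\end{enumerate}

A permutation is \emph{Sturmian} if it has a representative $(y_j)$ or $(-y_j)$; the second form accounts for upper fractional parts. Its complexity is $n$ \cite{mak}.

To define quasi-Sturmian permutations, choose \emph{heights} $\ell_0,\ell_1\geq1$. A \emph{floor} is a pair $\tau=(e,r)$ with $e\in\{0,1\}$ and $0\leq r<\ell_e$. It carries the open interval $I_\tau=(0,1-\sigma)$ if $e=0$, and $I_\tau=(1-\sigma,1)$ if $e=1$. Assume that no $y_j$ equals $0$ or $1-\sigma$. List the pairs $(j,r)$ with $j\geq 0$ and $0\leq r<\ell_{s[j]}$ in lexicographic order, numbering them from $0$. If the $n$th pair is $(j,r)$, put
\[\tau_n=(s[j],r),\qquad x_n=y_j.\]
So a point climbs through the $\ell_{s[j]}$ floors above $y_j$ and then passes to $y_{j+1}$. We call these data a \emph{tower} of slope $\sigma$, and the word $\tau_0\tau_1\cdots$ its \emph{itinerary}. For an interval $L\subseteq I_\tau$, the indices $n$ with $\tau_n=\tau$ and $x_n\in L$ have frequency $|L|/H$, where $H=\ell_0(1-\sigma)+\ell_1\sigma$.

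Let $\Lambda=\mathbb Z+\mathbb Z\sigma$, and write $t(m+d\sigma)=d$ for integers $m,d$. For $\delta\in\Lambda$ put
\[Z_\delta=\{y\in\Lambda:\ t(y)\,t(y+\delta)<0\}.\]
Thus $y\in Z_\delta$ means that $t(y)$ lies strictly between $0$ and $-t(\delta)$. In particular, $Z_\delta$ has finitely many points in any bounded interval.

The \emph{type} of a pair of indices $(n,n')$ is $(\tau_n,\tau_{n'},x_{n'}-x_n)$. With a triple $(\tau,\tau',\delta)$, $\delta\in\Lambda$, we associate the open interval
\[J=I_\tau\cap(I_{\tau'}-\delta).\]
The values $x_n$ coming from pairs of this type are dense in $J$. Two pairs $(n,n')$ and $(m,m')$ are \emph{similar} if $n'-n=m'-m$ and the itinerary reads the same between $n$ and $n'$ as between $m$ and $m'$, ends included.

\begin{lemma}\label{l:sim}
Two pairs $(n,n')$ and $(m,m')$ are similar if and only if they have the same type $(\tau,\tau',\delta)$ and $x_n,x_m$ lie in the same component of $J\setminus Z_\delta$.
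\end{lemma}
\begin{proof}
Exchanging the two members of a pair translates $J$ and $Z_\delta$ by $\delta$. So we may assume that $x_n=y_j$ and $x_{n'}=y_{j+d}$ with $d=t(\delta)\geq0$. The similarity class of $(n,n')$ amounts to the floors $\tau,\tau'$ and the word $s[j..j+d]$, and this word determines $\delta$ by (S3). By (S2), it corresponds to one of the arcs cut by the points $y\in\Lambda$ with $-d-1\leq t(y)\leq0$, and $y_j$ is not one of these points. The ends of $J$ have $t(y)\in\{0,-1,-d,-d-1\}$, and no point of $J$ has such a value of $t$. So the cutting points in $J$ are exactly those of $Z_\delta$, and the components of $J\setminus Z_\delta$ are the interiors of the arcs in question.
\end{proof}

\begin{definition}\label{d:adm}
A family $F$ of continuous strictly monotone functions $F_\tau:I_\tau\to\mathbb R$, one for each floor, is \emph{admissible} if for every triple $(\tau,\tau',\delta)$ with $\delta\in\Lambda$ the function
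\[\Delta(y)=F_{\tau'}(y+\delta)-F_\tau(y)\]
does not take both positive and negative values on any component of $J\setminus Z_\delta$. The family is \emph{linear} if $F_\tau(y)=\pm y+c_\tau$ for all $\tau$, and any two functions with opposite signs have disjoint images.
\end{definition}

A linear family is admissible, since each $\Delta$ is constant or has no zero.

\begin{definition}\label{d:qs}
Put $b[n]=F_{\tau_n}(x_n)$, and call a pair $n\neq n'$ with $b[n]=b[n']$ a \emph{tie}. A permutation $\gamma$ is \emph{generated} by $F$ if $b[n]<b[n']$ implies $\gamma[n]<\gamma[n']$, and all pairs similar to any given tie are ordered by $\gamma$ in the same way. A permutation is \emph{quasi-Sturmian} if one of its shifts is generated by an admissible family.
\end{definition}

When there are no ties, this just says that $b$ is a representative of $\gamma$. Ties will be needed only for permutations which are not equidistributed.

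\begin{example}
Take $\ell_0=\ell_1=2$ and $b[2j]=y_j$. Both $b[2j+1]=-y_j$ and $b[2j+1]=y_j+c$ with $c\notin\Lambda$ come from linear families without ties.
\end{example}

\begin{prop}\label{p:qs}
A quasi-Sturmian permutation is oscillating, and its complexity is $n+O(1)$. A permutation generated by an admissible family without ties is equidistributed.
\end{prop}
\begin{proof}
Let $\gamma$ be generated by an admissible family $F$. Any two similar pairs are ordered in the same way: by definition if one of them is a tie, and by Lemma \ref{l:sim} and admissibility otherwise. So $p_\gamma$ is at most the complexity of the itinerary, which is $n+O(1)$ by (S4).

The frequency of the indices $n$ with $b[n]<v$ is
\begin{equation}\label{e:G}
G(v)=\frac1H\sum_\tau\bigl|\{y\in I_\tau: F_\tau(y)<v\}\bigr|.
\end{equation}
As $G$ is continuous, the sequence $G(b[n])$ is equidistributed, and $G(b[n])$ is the frequency of the elements less than $\gamma[n]$. By Proposition \ref{p:osc}, $\gamma$ is oscillating, and in particular $p_\gamma(n)\geq n$. The function $G$ is strictly increasing on the open set $V=\bigcup_\tau F_\tau(I_\tau)$, so without ties $G(b[n])$ is a representative of $\gamma$. Finally, adding a finite prefix preserves oscillation and changes the complexity by a bounded amount.
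\end{proof}

For all but countably many slopes, admissibility leaves no freedom beyond the linear case.

\begin{theo}\label{t:rigid}
If $\sigma$ is not a quadratic irrational, then every admissible family $F$ becomes linear after composition with a strictly increasing function on $V=\bigcup_\tau F_\tau(I_\tau)$. The linear family has the same ties and generates the same permutations.
\end{theo}

The proof rests on the study of two floors whose images overlap.

\begin{lemma}\label{l:overlap}
Let $F$ be admissible, and let the images of $F_\tau$ and $F_{\tau'}$ intersect. If the map $h=F_{\tau'}^{-1}\circ F_\tau$ is not a translation, then $\sigma$ is a quadratic irrational.
\end{lemma}
\begin{proof}
The map $h$ is continuous and injective on an open interval. Put $g(y)=h(y)-y$; this function is not constant.

\smallskip
\emph{Step 1. If $\delta\in\Lambda$ lies strictly between $g(y')$ and $g(y'')$, then $g(y)=\delta$ for some $y\in Z_\delta$ between $y'$ and $y''$.}

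Let $y'<y''$. The solutions of $g(y)=\delta$ in $[y',y'']$ form a non-empty compact subset of the open interval $J$. Moving $y'$ and $y''$ towards the extreme solutions, we may assume that $[y',y'']\subset J$. There
\[\Delta(y)=F_{\tau'}(y+\delta)-F_{\tau'}(y+g(y)),\]
so $\Delta$ has opposite signs at $y'$ and $y''$ and vanishes exactly where $g=\delta$. The points of $Z_\delta$ cut $[y',y'']$ into finitely many pieces. If $\Delta$ vanished at none of these points, then by admissibility it would have the same sign at both ends of every piece, a contradiction.

\smallskip
\emph{Step 2. The function $g$ has a non-zero derivative at some point.}

By equidistribution, a bounded interval $L$ contains $2D|L|+o(D)$ points $\xi\in\Lambda$ with $|t(\xi)|\leq D$. Step 1 gives an injective map $\delta\mapsto y$ with $|t(y)|<|t(\delta)|$. Comparing the two counts, we get $|g(y')-g(y'')|\leq|y'-y''|$. A non-constant Lipschitz function has a finite non-zero derivative somewhere, say $g'(z)=1/\lambda$.

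Put $\delta_*=g(z)$. Choose a closed interval around $z$ on which $|y-z|\leq2|\lambda|\,|g(y)-\delta_*|$, and at whose ends $g-\delta_*$ has opposite signs. For every $\delta\in\Lambda$ close to $\delta_*$, Step 1 gives a point $\phi(\delta)\in Z_\delta$ of this interval with $g(\phi(\delta))=\delta$. Then
\begin{equation}\label{e:phi}
\phi(\delta)=z+\lambda(\delta-\delta_*)+o(|\delta-\delta_*|).
\end{equation}

Let $p_k/q_k$ be the convergents of $\sigma$, and put $\theta_k=q_k\sigma-p_k$, so that $|\theta_k|<1/q_{k+1}$ (see \cite{kh} for the facts on continued fractions used here). For $1\leq d\leq q_k$ we have $|d\sigma-dp_k/q_k|<1/q_k$. So there is $\delta_k\in\Lambda$ with $1\leq t(\delta_k)\leq q_k$ and $|\delta_k-\delta_*|\leq 2/q_k$. For large $k$, put
\[\eta_k=\phi(\delta_k+\theta_k)-\phi(\delta_k)\in\Lambda.\]
By \eqref{e:phi} and the definition of $Z_\delta$,
\begin{equation}\label{e:eta}
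\eta_k=\lambda\theta_k+o(1/q_k),\qquad |t(\eta_k)|<2q_k.
\end{equation}

\smallskip
\emph{Step 3. The number $\eta_k$ is not an integer multiple of $\theta_k$.}

Let $y=\phi(\delta_k)$ and $\tilde y=\phi(\delta_k+\theta_k)$. These points differ, since $g(y)\neq g(\tilde y)$. Suppose that $\tilde y=y+m\theta_k$ with $m\in\mathbb Z$; then $h(\tilde y)=h(y)+(m+1)\theta_k$. From $y\in Z_{\delta_k}$ and $\tilde y\in Z_{\delta_k+\theta_k}$ we obtain
\[-q_k<t(y)<0<t(h(y))<q_k,\qquad t(\tilde y)<0<t(h(\tilde y)).\]
As $t(\theta_k)=q_k$, this forces $m\leq0$ and $m+1\geq0$. But $m=0$ gives $\tilde y=y$, and $m=-1$ contradicts the injectivity of $h$.

\smallskip
\emph{Step 4. The partial quotients $A_k$ of $\sigma$ are bounded.}

If $\eta_k=d\sigma-m$, then $q_k\eta_k-d\theta_k=dp_k-mq_k$. This integer is non-zero by Step 3, because $p_k$ and $q_k$ are coprime. By \eqref{e:eta},
\[1\leq q_k|\eta_k|+2q_k|\theta_k|\leq(|\lambda|+2)\frac{q_k}{q_{k+1}}+o(1).\]
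So $q_{k+1}/q_k$ is bounded, as claimed. Consequently there is $\kappa>0$ such that $|\xi\,t(\xi)|\geq\kappa$ for all $\xi\in\Lambda$ with $t(\xi)\neq0$.

\smallskip
\emph{Step 5. The slope is quadratic.}

The sequences $(\theta_k)$ and $(q_k)$ are independent solutions of the recurrence $X_{k+1}=A_{k+1}X_k+X_{k-1}$. Put $\xi_k=\eta_{k+1}-A_{k+1}\eta_k-\eta_{k-1}$. By \eqref{e:eta} and Step 4, $\xi_k=o(1/q_k)$ and $t(\xi_k)=O(q_k)$. So for large $k$ we have $t(\xi_k)=0$. Then $\xi_k$ is an integer, and thus $\xi_k=0$.

Hence $(\eta_k)$ ultimately satisfies the same recurrence. As it tends to zero, $\eta_k=\lambda_1\theta_k$ for a fixed real $\lambda_1$ and all large $k$. The numbers $\theta_k,\theta_{k+1}$ generate $\Lambda$, so $\lambda_1\Lambda\subseteq\Lambda$. By Step 3, $\lambda_1\notin\mathbb Z$. Therefore $\lambda_1=m+d\sigma$ with integers $m$ and $d\neq0$, and the relation $\lambda_1\sigma\in\Lambda$ is a quadratic equation for $\sigma$.
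\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Let $\nu_\tau$ be the image under $F_\tau$ of the Lebesgue measure on $I_\tau$. By Lemma \ref{l:overlap}, two functions with intersecting images are monotone in the same direction, and their measures agree on the intersection. So there is a finite measure $\nu$ on $V$ whose restriction to each $F_\tau(I_\tau)$ is $\nu_\tau$. The function $\Psi(v)=\nu(V\cap(-\infty,v))$ is strictly increasing on $V$, and $\Psi(F_\tau(y))=\pm y+c_\tau$.
\end{proof}

No quadratic slope can be added to this theorem. The next example uses the arithmetic behind the $s$-convexity of model sets \cite{mpp}.

\begin{example}\label{ex:quad}
Let $\sigma$ be quadratic, and let a bar denote algebraic conjugation, so that $t(\xi)=(\xi-\bar\xi)/(\sigma-\bar\sigma)$. Let $A$ be the leading coefficient of an integer quadratic equation for $\sigma$. Every $\lambda\in\mathbb Z+\mathbb ZA\sigma$ satisfies $\lambda\Lambda\subseteq\Lambda$, and there are arbitrarily large such $\lambda$ with $-2/3<\bar\lambda<-1/3$. Only finitely many $\delta\in\Lambda$ have $|\delta|\leq1$ and $|\bar\delta|\leq3$. So we can take $\lambda$ so large that $|\bar\delta|>3$ for all $\delta\in\Lambda\cap(0,1/\lambda)$. Put $\mu=1+1/\lambda$, an irrational number. Take $\ell_0=\ell_1=2$, $\rho\notin\Lambda$, $F_{(e,0)}(y)=y$ and $F_{(e,1)}(y)=\mu y$, so that
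\[b[2j]=y_j,\qquad b[2j+1]=\mu y_j.\]

This family is admissible. Up to exchanging the two floors, every non-constant $\Delta$ has the form $y+\delta-\mu y$, and its only zero is $y=\lambda\delta\in\Lambda$. If this zero lies in $J$, then $0<\delta<1/\lambda$. Hence $\bar y=\bar\lambda\bar\delta$ and $\bar y+\bar\delta=(1+\bar\lambda)\bar\delta$ have opposite signs and exceed $1$ in absolute value. As $y$ and $y+\delta$ lie in $(0,1)$, we get $t(y)t(y+\delta)<0$. There are no ties, since $y_j\notin\Lambda$. By Proposition \ref{p:qs}, $b$ represents an equidistributed permutation of complexity $n+O(1)$.

No shift of it is generated by a linear family, on any tower. To see this, let $a$ be its canonical representative. For a linear family, \eqref{e:G} shows that each $G\circ F_\tau$ is piecewise linear, with derivatives which are non-zero integer multiples of $1/H$. Also $x_{n+1}-x_n$ takes at most three values. So the points $(a[n],a[n+1])$ would lie on finitely many lines with rational slopes. In our example, however, $G(v)$ is proportional to $v$ on $[0,1]$. So $a[2j+1]=\mu a[2j]$ whenever $y_j<1/\mu$, which gives infinitely many points on a line with irrational slope.
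\end{example}

\section{Minimal complexity at a given length}\label{s:min}

The aim of this section is the following strengthening of the main theorem of \cite{afp}.

\begin{theo}\label{t:min}
Let $\alpha$ be an oscillating permutation, for example an equidistributed one.
\begin{enumerate}
\item[{\rm (i)}] For a given $n$, we have $p(n)=n$ if and only if $\alpha$ is $n$-cyclic or has the same factors of length $n$ as some Sturmian permutation.
\item[{\rm (ii)}] We have $p(n)=n$ for infinitely many $n$ if and only if $\alpha$ is Sturmian or odometric.
\item[{\rm (iii)}] If $\alpha$ is not Sturmian, then all but finitely many of the lengths $n$ with $p(n)=n$ form a chain under divisibility.
\end{enumerate}
\end{theo}

For instance, $\alpha$ is Sturmian as soon as $p(n)=n$ for infinitely many primes $n$.

The \emph{cyclic order} of a finite permutation is obtained by arranging its positions around a circle in the increasing order of their values. Exactly $n$ permutations of length $n$ share a given cyclic order. Let $O_n(\sigma)$ be the cyclic order of the points $0,\sigma,\ldots,(n-1)\sigma$ on $\mathbb R/\mathbb Z$, an arrangement whose study goes back to S\'os \cite{sos}. By density, the factors of length $n$ of the permutation represented by $(y_j)$ are the $n$ permutations with cyclic order $O_n(\sigma)$.

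\begin{prop}\label{p:sos}
If $\alpha$ is oscillating and $p(k)=k$ for all $k\leq n$, then for some irrational $\sigma$ its factors of length $n$ are the $n$ permutations with cyclic order $O_n(\sigma)$.
\end{prop}
\begin{proof}
For $n\leq 2$ this is clear. Suppose it holds for some $n\geq2$ with the slope $\sigma$, and let $p(n+1)=n+1$. It suffices to show that all factors of length $n+1$ have one cyclic order of the form $O_{n+1}(\sigma')$. Number their positions from $0$ to $n$. Both on $\{0,\ldots,n-1\}$ and on $\{1,\ldots,n\}$, their cyclic order is that of the points $i\sigma$.

The points $\sigma,\ldots,(n-1)\sigma$ cut the circle into arcs. If $0$ and $n\sigma$ lie in different arcs, then the cyclic order of every factor is $O_{n+1}(\sigma)$, and we are done.

Suppose that they lie in the same arc. Then for some integer $m$, no point of $i\sigma+\mathbb Z$ with $0<i<n$ lies between $0$ and $n\sigma-m$. Let $\sigma'$ move from $\sigma$ to $m/n$. We never have $i\sigma'\in\mathbb Z$ with $0<i<n$, since $i(\sigma-\sigma')$ would be such a point. So $O_n(\sigma_+)=O_n(\sigma_-)=O_n(\sigma)$ for irrationals $\sigma_-<m/n<\sigma_+$ close to $m/n$.

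In every factor the positions $0$ and $n$ are now cyclically adjacent. Let $f,l\in\{1,\ldots,n+1\}$ be the ranks of its first and last elements. Either $l\equiv f+1\pmod{n+1}$ and the cyclic order is $O_{n+1}(\sigma_+)$, or $l\equiv f-1$ and it is $O_{n+1}(\sigma_-)$. The factor is determined by the pair $(f,l)$, and we denote it by this pair.

When we pass from the first $n$ elements of the factor to the last $n$, the $r$th smallest element increases if $f\leq r<l$, decreases if $l\leq r<f$, and otherwise stays the same. So by Lemma \ref{l:rank}, for every $r=1,\ldots,n$,
\begin{center}
$(r,r+1)$ or $(1,n+1)$ occurs, \quad and\quad $(r+1,r)$ or $(n+1,1)$ occurs.
\end{center}
If neither $(1,n+1)$ nor $(n+1,1)$ occurs, there are $2n>n+1$ factors, which is impossible.

Suppose that both occur. By Proposition \ref{p:max}, different factors have their maxima at different positions, and also their minima. This excludes $(1,2)$, $(2,1)$, $(n,n+1)$ and $(n+1,n)$. For $1<r<n$, the factors $(r,r+1)$ and $(r+1,r)$ differ by an exchange of the first and last values, so they have the maximum at the same position and at most one of them occurs. This leaves at most $n$ factors, which is again impossible.

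So exactly one of the two occurs. If it is $(n+1,1)$, the other $n$ factors are the $(r,r+1)$, and all factors have cyclic order $O_{n+1}(\sigma_+)$. If it is $(1,n+1)$, all have cyclic order $O_{n+1}(\sigma_-)$.
\end{proof}

For equidistributed permutations, the next statement is the final lemma of \cite{afp}. We shall need it for subpermutations which are only known to be oscillating.

\begin{cor}\label{c:st}
Let $\alpha$ be oscillating with $p(n)\leq n$ for all $n$. If its underlying word is $s_{\sigma,\rho}$, then $(y_j)$ is a representative of $\alpha$. If it is $s_{\sigma,\rho}$ with the letters exchanged, then $(-y_j)$ is a representative.
\end{cor}
\begin{proof}
By (S3), the factors of length $d+1$ of a permutation represented by a sequence of the form $(y_j)$ obey the following rule. The number of descents takes exactly two values, and the first element is less than the last precisely for the smaller value. By Propositions \ref{p:max} and \ref{p:sos}, the factors of $\alpha$ obey the same rule. This rule recovers a permutation from its underlying word, which proves the first claim. The second follows by reversing the order.
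\end{proof}

\begin{proof}[Proof of Theorem \ref{t:min}]
The ``if'' parts follow from \eqref{e:cyc}, Proposition \ref{p:max} and the complexity of Sturmian permutations.

(i) Let $p(n)=n\geq2$, so that $p(n-1)$ is $n$ or $n-1$. In the first case, parts (a) and (b) of Proposition \ref{p:per} show that $w_n$ is purely periodic with least period $n$. By part (c), $\alpha$ is $n$-cyclic.

In the second case we descend. Suppose that $p(k)=k$ and $p(k+1)=k+1$ with $k\geq2$. If $p(k-1)=k$, then as above $w_k$ has least period $k$, and $p(k+1)\geq2k$, a contradiction. So $p(k-1)=k-1$. Thus $p(k)=k$ for all $k\leq n$, and Proposition \ref{p:sos} applies.

(ii), (iii) Suppose that the second alternative in (i) holds for infinitely many $n$. Then $p(n)\equiv n$. The word $w_2$ is aperiodic by Proposition \ref{p:per}(b), and hence Sturmian by \eqref{e:wk}. By (S1) and Corollary \ref{c:st}, $\alpha$ is Sturmian. Otherwise $\alpha$ is $n$-cyclic for all large $n$ with $p(n)=n$, and these lengths form a chain by Remark \ref{r:div}.
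\end{proof}

\section{Almost minimal complexity}\label{s:main}

We can now prove the main result.

\begin{theo}\label{t:main}
For an oscillating permutation $\alpha$, and in particular for an equidistributed one, exactly one of the following holds:
\begin{enumerate}
\item[{\rm (A)}] $p(n)=n+c$ for some constant $c\geq0$ and all large $n$;
\item[{\rm (B)}] $\liminf\,(p(n)-n)<\infty$ and $\limsup p(n)/n\geq2$;
\item[{\rm (C)}] $p(n)-n\to\infty$.
\end{enumerate}
Case {\rm (A)} holds if and only if $\alpha$ is quasi-Sturmian, and case {\rm (B)} holds if and only if $\alpha$ is quasi-odometric. In case {\rm (A)}, the generating family can be chosen so that it has no ties if $\alpha$ is equidistributed, and is linear if its slope is not a quadratic irrational.
\end{theo}

We first separate the cases.

\begin{prop}\label{p:cases}
Let $\alpha$ be oscillating, and let $p(n)\leq n+C$ for infinitely many $n$, where $C\geq0$ is an integer. Then either {\rm (A)} holds, or {\rm (B)} holds and $\alpha$ is quasi-odometric.
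\end{prop}
\begin{proof}
If $p$ is ultimately strictly increasing, then $p(n)-n$ is ultimately non-decreasing, hence ultimately constant, and (A) holds.

Otherwise, parts (a) and (b) of Proposition \ref{p:per} give $p(q+1)\geq2q$ for infinitely many $q$, so (B) holds. In particular, $p(n)-n$ passes infinitely often from a value above $C$ to a value at most $C$. At such a passage $p(n-1)\geq n+C\geq p(n)$, so $p(n-1)=p(n)=n+C$. Then $w_n=uvvv\cdots$, where $q=|v|\geq n$ and $|u|+q=n+C$. It follows that $|u|\leq C$ and $q-C\leq n$. For $n>C$, Proposition \ref{p:per}(c) shows that $\alpha$ is $(q,C)$-cyclic.
\end{proof}

In case (A) we find a tower, and then construct the functions on its floors.

\begin{prop}\label{p:tower}
If $\alpha$ is oscillating and satisfies {\rm (A)}, then there are a shift $\gamma$ of $\alpha$ and a tower such that $\gamma$ orders any two similar pairs in the same way.
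\end{prop}
\begin{proof}
Choose $k>c+1$ such that $p(n)=n+c$ for all $n\geq k$. If $w_k$ were ultimately periodic with least period $q$, then $q\geq k$ and $q+1+c=p(q+1)\geq2q$, which is impossible. So $w_k$ is aperiodic, and
\[p_{w_k}(m)\geq p_\alpha(k)+m-1=p_\alpha(m+k-1).\]
Thus \eqref{e:wk} is an equality for all $m$. In particular, $w_k[n..n']$ determines the relation between $\alpha[n]$ and $\alpha[n']$.

By (S4) and (S1), we have $w_k=v\varphi(s_{\sigma,\rho})$. Delete $v$, together with enough of the blocks $\varphi(s[j])$ to ensure that no remaining $y_j$ equals $0$ or $1-\sigma$. Take the heights $\ell_e=|\varphi(e)|$; they are positive since $\varphi(01)\neq\varphi(10)$. The $n$th letter of the remaining word is determined by $\tau_n$, and the claim follows.
\end{proof}

\begin{lemma}\label{l:build}
Let $\gamma$ be an oscillating permutation which orders any two similar pairs of some tower in the same way. Then $\gamma$ is generated by an admissible family on this tower, which has no ties if $\gamma$ is equidistributed.
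\end{lemma}
\begin{proof}
\emph{Step 1. The elements $\gamma[n]$ of a fixed floor $\tau=(e,r)$ are ordered as the numbers $x_n$ or as the numbers $-x_n$.}

These elements have bounded gaps, so they form an oscillating permutation $\gamma'$. Between two successive visits to $\tau$, the coordinate changes by
\[y\mapsto y+\sigma-m(1-\sigma)\quad\text{if }e=0,\qquad y\mapsto y-(1-\sigma)+m\sigma\quad\text{if }e=1,\]
where $m$ is the number of letters $1-e$ read in $s$ in between. After rescaling $I_\tau$ to length one, this is an irrational rotation. The corresponding letter of its Sturmian word $s'$ determines $m$, and hence the itinerary between the two visits.

So a factor of $s'$ of length $n-1$ determines the corresponding factor of $\gamma'$ of length $n$, and $p_{\gamma'}(n)\leq n$. The underlying word of $\gamma'$ is a letter-to-letter image of $s'$, and it is not constant because $\gamma'$ is oscillating. Corollary \ref{c:st} gives the claim.

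\smallskip
\emph{Step 2. Definition of $F$.}

Let $a[n]$ be the frequency of the indices $m$ with $\gamma[m]<\gamma[n]$. It exists, since by Step 1 these indices are selected on each floor by the condition that $x_m$ lies in an interval. Clearly $a[n]<a[n']$ implies $\gamma[n]<\gamma[n']$. For $n,n'$ on one floor, $|a[n]-a[n']|\geq|x_n-x_{n'}|/H$. So the formula $F_{\tau_n}(x_n)=a[n]$ defines a strictly monotone function $F_\tau$ on a dense subset of each $I_\tau$.

\smallskip
\emph{Step 3. The functions $F_\tau$ have no jumps.}

Suppose that the one-sided limits of $F_\tau$ at $z\in I_\tau$ differ by $\varepsilon>0$. Take $n,n'$ on the floor $\tau$ with $x_n<z<x_{n'}$. The elements between $\gamma[n]$ and $\gamma[n']$ have frequency at least $\varepsilon$. On each floor they correspond to an interval of coordinates, and these intervals have total length at least $H\varepsilon$. As $x_n$ and $x_{n'}$ approach $z$, the intervals on each floor are nested. So there are a floor $\tau'$ and a non-empty open interval $K\subseteq I_{\tau'}$ with the following property: every element of $\tau'$ with coordinate in $K$ separates the elements of $\tau$ to the left of $z$ from those to the right of $z$.

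Let $\delta\in\Lambda$ satisfy $z+\delta\in K$, so that $z\in J$. Pairs of type $(\tau,\tau',\delta)$ with first coordinate just to the left of $z$ and just to the right of $z$ are ordered differently, so they are not similar. By Lemma \ref{l:sim}, $z\in Z_\delta$, and hence $z\in\Lambda$ and $t(z)t(\delta)<0$. But $K-z$ contains points $\delta\in\Lambda$ with either sign of $t(\delta)$, a contradiction.

\smallskip
\emph{Step 4. Conclusion.}

Each $F_\tau$ now extends to a continuous strictly monotone function on $I_\tau$. If some $\Delta$ took both signs on a component of $J\setminus Z_\delta$, then by continuity, density and Lemma \ref{l:sim}, two similar pairs would be ordered differently. So $F$ is admissible. It generates $\gamma$, by Step 2 and the hypothesis on similar pairs. If $\gamma$ is equidistributed, then $a$ is its canonical representative, and there are no ties.
\end{proof}

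\begin{proof}[Proof of Theorem \ref{t:main}]
The three cases exclude each other. By Proposition \ref{p:cases}, one of them holds, and (B) implies that $\alpha$ is quasi-odometric. By Proposition \ref{p:tower} and Lemma \ref{l:build}, (A) implies that $\alpha$ is quasi-Sturmian. The last assertion follows from Lemma \ref{l:build} and Theorem \ref{t:rigid}, since a shift of an equidistributed permutation is equidistributed.

Conversely, for a quasi-Sturmian permutation $p(n)-n$ is bounded by Proposition \ref{p:qs}, so (A) holds. For a quasi-odometric permutation, \eqref{e:cyc} excludes (C), and Proposition \ref{p:per}(b), applied to the words $w_{q-C}$, excludes (A).
\end{proof}

\section{Sharpness of the classification}\label{s:slow}

By Example \ref{ex:vdc}, the constant $2$ in case (B) cannot be increased. We now show that every value of $c$ occurs in case (A), and that no rate of growth can be added in case (C). A permutation is \emph{uniformly recurrent} if each of its factors occurs with bounded gaps.

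\begin{theo}\label{t:slow}
Let $f$ be a non-negative, non-decreasing and unbounded function. There is a uniformly recurrent equidistributed permutation with $p(n)\leq n+f(n)$ for all $n$ and $p(n)-n\to\infty$. For every integer $c\geq0$, there is also a uniformly recurrent equidistributed permutation with $p(n)=n+c$ for all large $n$.
\end{theo}
\begin{proof}
Fix an irrational $\sigma\in(0,1)$, and put $z_l=\{-l\sigma\}$. Choose integers $N_1<N_2<\cdots$ with $N_l>l$ and $f(N_l)\geq l$. Choose positive numbers $\varepsilon_1,\varepsilon_2,\ldots$ successively, so that $1,\sigma,\varepsilon_1,\varepsilon_2,\ldots$ are rationally independent, $\varepsilon_{l+1}\leq\varepsilon_l/4$, and
\begin{equation}\label{e:eps}
2\varepsilon_l<\Bigl|\delta-\sum_{i\in S}\varepsilon_i\Bigr|
\end{equation}
for all $S\subseteq\{1,\ldots,l-1\}$ and all $\delta\in\Lambda$ with $0<|t(\delta)|<N_l$. On $[0,1)$ define $\Phi(y)=y-\sum_{l\geq1:\,z_l\leq y}\varepsilon_l$. For $y<y'$ we have
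\begin{equation}\label{e:diff}
\Phi(y')-\Phi(y)=(y'-y)-\sum_{i:\ y<z_i\leq y'}\varepsilon_i.
\end{equation}
By \eqref{e:eps}, if $y'-y\in\Lambda$ and $0<|t(y'-y)|<N_l$, then this difference is non-zero, and the terms with $i\geq l$ do not affect its sign. So the numbers $\Phi(\{y+i\sigma\})$, $0\leq i<n$, define a finite permutation $\pi_n(y)$, and $(\Phi(y_j))$ represents an infinite permutation $\alpha$.

\smallskip
\emph{Upper bound.} Let $l$ be the least index with $n\leq N_l$. By \eqref{e:diff}, $\pi_n$ is constant on each of the half-open arcs cut by $z_0,\ldots,z_{n+l-2}$. So $p(n)\leq n+l-1\leq n+f(n)$. Every arc is visited by $(y_j)$ with bounded gaps. Hence every $\pi_n(y)$ is a factor of $\alpha$, and $\alpha$ is uniformly recurrent.

\smallskip
\emph{Lower bound.} Since $N_1\geq2$, applying $\Phi$ does not change ascents and descents. By (S2), $\pi_n(y)$ determines which of the $n$ arcs cut by $z_0,\ldots,z_{n-1}$ contains $y$.

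Fix $l\geq1$. By \eqref{e:eps}, neither $1$ nor any $z_i$ with $i<l$ lies within $2\varepsilon_l$ of $z_l$. Choose $m>l$ such that $\delta=z_m-z_l$ lies in $(\varepsilon_l/3,\varepsilon_l)$. For $u$ close to $z_l$, the difference $\Phi(u+\delta)-\Phi(u)$ is at most $\delta-\varepsilon_l<0$ if $u<z_l$, and at least $\delta-\varepsilon_l/3>0$ if $u\geq z_l$. For $n>m$, take $u=\{y+(n-1)\sigma\}$; then $u+\delta=\{y+(n-1-m+l)\sigma\}$. We see that $\pi_n(y)$ changes as $y$ passes through $z_{n-1+l}$.

For fixed $L$, the distances on the circle between $z_n,\ldots,z_{n-1+L}$ do not depend on $n$. So for large $n$ these points lie inside $L$ different arcs among the $n$ arcs above, and $p(n)\geq n+L$.

\smallskip
\emph{Equidistribution.} A monotone pure jump function has derivative zero almost everywhere, so $\Phi'=1$ almost everywhere. Choose $\rho$ so that $\Phi'(y_j)=1$ for all $j$; almost every $\rho$ will do. A point where $\Phi'=1$ is isolated in its level set, so all level sets of $\Phi$ have measure zero. Hence the measure $G(v)$ of the set $\{y:\Phi(y)<v\}$ is continuous in $v$. The boundary of this set has measure zero, as $\Phi$ has only countably many discontinuities. So $(y_j)$ visits the set with frequency $G(v)$, and the sequence $G(\Phi(y_j))$ is equidistributed.

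If $\Phi(y_j)<\Phi(y_{j'})$, then $\Phi$ takes values strictly between these two on an interval to the right of $y_j$. Thus $G(\Phi(y_j))<G(\Phi(y_{j'}))$, and this equidistributed sequence represents $\alpha$.

\smallskip
For the second assertion, keep only the jumps $\varepsilon_1,\ldots,\varepsilon_c$. Then $\pi_n$ is constant on the arcs cut by $z_0,\ldots,z_{n+c-1}$, so $p(n)\leq n+c$. The lower bound with $L=c$ and the proof of equidistribution are unchanged.
\end{proof}

\end{document}
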